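\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathcal K}
\newcommand{\vare}{\varepsilon}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{lemmaA}{Lemma A}
\newtheorem*{lemmaB}{Lemma B}
\newtheorem*{lemmaC}{Lemma C}
\newtheorem*{lemmaD}{Lemma D}
\theoremstyle{remark}
\newtheorem{notation}{\sc Notation}
\newtheorem{remark}{\sc Remark}

\title[Wave equations with structural damping]{Global existence and its failure\\ for semilinear wave equations\\ with structural damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Semilinear wave equation; Structural damping; Asymptotic profile; Nonexistence}

\begin{document}

\begin{abstract}
We study $u_{tt}-\Delta u+(-\Delta)^\sigma u_t=f(u)$ on $\R^n$, where $n\ge2$, $0\le\sigma<\frac12$ and $f$ behaves like $|u|^p$ with $p>1+2/(n-2\sigma)$. Put $s_c=\frac n2-\frac2{p-1}$. If $s_c<p+\frac32$, small data of critical regularity give global solutions with a parabolic asymptotic profile. This covers every such $p$ when $n\le10$. For $f(u)=|u|^p$ with $p$ not an even integer, the statement is false whenever $s_c>p+\frac32$. Moreover, for each $\sigma$ and each such $p$, it is false even for smooth data once $n$ is large.
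\end{abstract}

\maketitle

\section{Introduction}

We consider real-valued solutions of
\begin{equation}\label{NW}
\begin{cases}
u_{tt}-\Delta u+(-\Delta)^\sigma u_t=f(u),&t\ge0,\ x\in\R^n,\\
u(0)=u_0,\quad u_t(0)=u_1,
\end{cases}
\end{equation}
where $n\ge2$, $\sigma\in[0,\frac12)$, $p>1$, and $f\in C^1(\R)\cap C^{[p]+3}(\R\setminus\{0\})$ satisfies
\begin{equation}\label{fass}
|f^{(j)}(u)|\le C|u|^{p-j}\qquad(u\ne0,\ 0\le j\le[p]+3).
\end{equation}
The main examples are $\pm|u|^p$ and $\pm|u|^{p-1}u$.

For the linear equation, the diffusion phenomenon was established by D'Abbicco and Ebert \cite{AE1} and the asymptotic profile by Ikehata and Takeda \cite{IT}. Sharp $L^p$--$L^q$ estimates are given in \cite{AE3}.

For the semilinear equation, D'Abbicco and Reissig \cite{AR} obtained small global solutions in low dimensions when
\[
p>p_\sigma:=1+\frac2{n-2\sigma}.
\]
This lower bound is necessary for $f(u)=|u|^p$ (see \cite{AF,CG}). D'Abbicco and Ebert \cite{AE2} treated all $p>p_\sigma$ in a range of dimensions contained in $\frac{n-1}2<\frac{1+2\sigma}{1-2\sigma}$, and some powers below $1+2(1+2\sigma)/[n-2(1+2\sigma)]_+$ otherwise. Yamazaki \cite{Y}, following the weighted Sobolev approach of Hayashi, Kaikina and Naumkin \cite{HKN} for $\sigma=0$, allowed every dimension and found the asymptotic profile. The theorems of \cite{Y} need a Sobolev index $\bar s$ with
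\begin{equation}\label{Yass}
\frac n2-\frac1{p-1}\le\bar s,\qquad[\bar s]<p.
\end{equation}
This already excludes $n=6$, $p=2$. For the undamped equation, restrictions of the same nature appear in Lindblad and Sogge \cite{LS}. Shao and Wang \cite{SW} relaxed them enough to reach all large powers for $n\le9$.

One would like to remove \eqref{Yass} altogether. Our first purpose is to replace it by
\begin{equation}\label{main}
s_c:=\frac n2-\frac2{p-1}<p+\frac32,
\end{equation}
and to obtain the profile in this range without weights. Our second purpose is to show that some restriction is unavoidable, and that \eqref{main} is the right one for data of critical regularity. If $u$ vanishes on a piece of a backward light cone, then $|u|^p$ emits a singular wave along the cone. When $s_c>p+\frac32$, this wave focuses too strongly for the solution to continue.

Several ideas come from earlier work. Pineau and Taylor \cite{PT} proved a chain rule for $|u|^{p-1}u$ up to order $p+1/q$ in $L^q$. They used the zeros of $u$ to prove nonexistence in $C([0,T];H^s)$ for Schr\"odinger equations. Their principle points to the number $p+\frac32$ for waves. Our chain rule is a variant of theirs, proved with the $q$-variation technique of \cite{BM,BLS}. Our nonexistence theorem concerns a class in which no derivative of the solution is assumed. The focusing of high frequencies created by the nonlinearity also underlies Tao's blow-up examples \cite{Tao} for specially constructed wave systems in dimensions $n\ge11$. The inhomogeneous estimate we use is a damped version of those of Harmse \cite{Ha} and Oberlin \cite{Ob}.

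The plan is as follows.
\begin{itemize}
\item Section 2 contains the results, and Section 3 the known tools.
\item Sections 4, 5 and 6 treat the kernels, the nonlinear term and the convolution term.
\item Section 7 proves existence and the profile.
\item Section 8 proves nonexistence.
\end{itemize}

\section{Main results}

\begin{notation}
$\|\cdot\|_q$ is the $L^q$ norm in all the variables on which a function depends, and $q'$ is the dual exponent. The letter $c$ denotes small positive constants, and $N$ may be taken arbitrarily large. We put
\begin{gather*}
Q=\frac{(n+1)(p-1)}2,\qquad q_*=\frac{2(n+1)}{n-1},\\
\eta=s_c-p-\frac32,\qquad\gamma(q)=\frac{n(1-1/q)-2\sigma}{2-2\sigma}.
\end{gather*}
\end{notation}

\begin{notation}
Fix a partition of unity $\chi_k=\chi(\cdot-k)$, $k\in\mathbb Z^n$, with $0\le\chi\in C_c^\infty$. The space $D^s$ is defined by the norm
\[
\|u_0\|_1+\|u_1\|_1+\big\|\big(\|\chi_ku_0\|_{H^s}+\|\chi_ku_1\|_{H^{s-1}}\big)_k\big\|_{\ell^{\min\{p,2\}}}.
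\]
For $p\ge2$ it equals $(L^1\cap H^s)\times(L^1\cap H^{s-1})$. The Fr\'echet space $D^\infty=\bigcap_sD^s$ contains all Schwartz data.
\end{notation}

\begin{notation}
For rescaling we allow the damping $\nu(-\Delta)^\sigma u_t$ with $\nu\in[0,1]$. Unless we say otherwise, $\nu=1$. Define $K$ and $K_0$ by
\begin{gather*}
\hat K_{tt}+\nu|\xi|^{2\sigma}\hat K_t+|\xi|^2\hat K=0,\qquad\hat K(0)=0,\quad\hat K_t(0)=1,\\
\hat K_0=\hat K_t+\nu|\xi|^{2\sigma}\hat K.
\end{gather*}
Put $u^{\lin}=K_0*u_0+K*u_1$ and $\K F(t)=\int_0^tK(t-t')*F(t')\,dt'$. A \emph{solution on $[0,T]$} is a function
\begin{equation}\label{class}
u\in L^{q_*}\cap L^{\max\{Q,q_*\}}\big((0,T)\times\R^n\big)\quad\text{with}\quad u=u^{\lin}+\K f(u).
\end{equation}
\end{notation}

The $L^Q$ norm is invariant under the scaling of the undamped equation. The class \eqref{class} contains the solutions of \cite{Y} and all solutions in $L^2\cap L^\infty$. Solutions in this class are unique (Section 7).

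\begin{thm}[Global existence]\label{exist}
Let $p>p_\sigma$ and assume \eqref{fass}. Suppose that we are in one of the following cases.

{\rm(Case 1)} $s_c<p+\frac32$, and $\bar s=\max\{s_c,\frac12\}$.

{\rm(Case 2)} $p>\frac{n-1}2-\frac{1+2\sigma}{1-2\sigma}$, and $\bar s>\frac n2$.

\noindent If $(u_0,u_1)$ is small in $D^{\bar s}$, then \eqref{NW} has a unique global solution. It satisfies $(u,u_t)\in C([0,\infty);H^{1/2}\times H^{-1/2})$ and $f(u)\in L^1((0,\infty)\times\R^n)$.
\end{thm}

\begin{thm}[Asymptotic profile]\label{profile}
Let $G_\sigma(t)=\mathcal F^{-1}[|\xi|^{-2\sigma}e^{-t|\xi|^{2-2\sigma}}]$, whose $L^2$ norm is a constant times $t^{-\gamma(2)}$. The solution of Theorem \ref{exist} satisfies
\[
\|u(t)-\varTheta G_\sigma(t)\|_2=o(t^{-\gamma(2)})\qquad(t\to\infty),
\]
where $\varTheta=\int u_1\,dx+\int_0^\infty\!\int f(u)\,dx\,dt$. If $\sigma=0$, the term $\int u_0\,dx$ is added to $\varTheta$.
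\end{thm}

\begin{thm}[Nonexistence]\label{non}
Let $f(u)=|u|^p$, where $p\notin2\N$ and $s_c>p+\frac32$.
\begin{enumerate}
\item[(i)] Let $\sigma=0$. For $0<\vare\le1$ there are smooth radial data, supported in $|x|\le2$ and of size $O(\vare)$ in every $C^k$, with no solution on $[0,2]$. The same holds for the equation without damping.
\item[(ii)] For every $\sigma\in[0,\frac12)$, the data with no solution on any interval $[0,T]$ form a dense $G_\delta$ subset of $D^{s_c}$.
\item[(iii)] If $\sigma\in(0,\frac12)$ and
\begin{equation}\label{large}
s_c-p-\frac32>\frac{p(2p+1)(p+1)^2}{(1-2\sigma)(p-1)},
\end{equation}
then the conclusion of {\rm(ii)} also holds in $D^\infty$.
\end{enumerate}
\end{thm}

\begin{remark}
Condition \eqref{main} is equivalent to $2p^2-(n-1)p+n+1>0$. It holds for all $p$ if $n\le10$. If $n\ge11$, it fails exactly on $[p_-,p_+]$, where
\[
p_\pm=\tfrac14\big(n-1\pm\sqrt{n^2-10n-7}\,\big),\qquad p_->1+\tfrac4n>p_\sigma.
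\]
For $n=11$ this interval is $[2,3]$. Hence, for each $\sigma$, Case 1 extends to all $p>p_\sigma$ if and only if $n\le10$. For fixed $\sigma$ and $p$, condition \eqref{large} holds for all large $n$.
\end{remark}

\begin{remark}
Condition \eqref{Yass} implies $s_c<p+1-\frac1{p-1}$, so it falls within Case 1. The two ranges of \cite{AE2} fall within Case 2 and Case 1 respectively. The comparison concerns the exponents. In \cite{Y}, $f$ may be less smooth away from $0$, more Sobolev regularity of $u$ is asserted, and moment conditions give a rate of convergence. For $p<2$, our data space does not contain the weighted space used there.
\end{remark}

\begin{remark}
By (i), the existence half of the Strauss conjecture cannot hold for all large powers in the class \eqref{class} when $n\ge11$. The range $p\le\frac{n+3}{n-1}$ of \cite{GLS} is not affected.

We do not decide the case $s_c=p+\frac32$, and we say nothing about weak solutions outside \eqref{class}. For $\sigma>0$ and smooth data, a gap remains between Theorem \ref{exist} and \eqref{large}. Case 2 shows that the threshold for such data does depend on $\sigma$.
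\end{remark}

\section{Preliminary lemmas}

The letters $\lambda,\mu,R$ denote dyadic numbers. Let $S_\lambda$ have the symbol $\psi(|\xi|/\lambda)$, where $\psi$ is smooth, nonincreasing, equal to $1$ on $[0,1]$ and equal to $0$ on $[2,\infty)$. Let $P_\lambda=S_\lambda-S_{\lambda/2}$, with symbol $\varphi(|\xi|/\lambda)$. Put $\Pi_\lambda=1-S_\lambda$ for $\lambda\ge1$ and $\Pi_{1/2}=1$, so that $P_\lambda=P_\lambda\Pi_{\lambda/4}$ for $\lambda\ge2$. For $s>0$ we set
\[
\|u\|_{b,s,R}=\Big(\sum_{1/2\le\lambda\le R}\lambda^{2s}\|\Pi_\lambda u\|_b^2\Big)^{1/2},\qquad\|u\|_{b,s}=\|u\|_{b,s,\infty}.
\]

\begin{lemmaA}[Strichartz \cite{St}, with Bernstein's inequality]
If $q_*\le b\le\infty$, then
$\|e^{\pm it|D|}P_\lambda g\|_{L^b(\R^{1+n})}\lesssim\lambda^{\frac n2-\frac{n+1}b}\|g\|_2$.
\end{lemmaA}

\begin{lemmaB}[Bourgain \cite{Bo}]
Let $A_j$, $j\ge0$, be linear operators with $\|A_j\|_{L^{r_i}\to L^{b_i}}\lesssim2^{j\beta_i}$ for $i=0,1$, where $\beta_0<0<\beta_1$. Then $\sum_jA_j$ is of restricted weak type at the point of the segment joining the $(1/r_i,1/b_i)$ where the interpolated exponent $\beta$ is zero.
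\end{lemmaB}

\begin{lemmaC}[Jackson's inequality; see \cite{Ni}]
Let $\Delta^M_{he_i}$ be the $M$th difference with step $he_i$. For $1\le r\le\infty$ and $\lambda\ge1$,
\[
\|\Pi_\lambda g\|_r\lesssim\sum_{i=1}^n\sup_{0<h\le1/\lambda}\|\Delta_{he_i}^Mg\|_r.
\]
\end{lemmaC}

\begin{lemmaD}[see {\cite[Chapter VIII]{Stein}}]
The function $J(\rho)=\int_{S^{n-1}}e^{i\rho\omega_1}d\omega$ can be written as $\sum_\pm e^{\pm i\rho}a_\pm(\rho)$, where $|a_\pm^{(k)}(\rho)|\lesssim\la\rho\ra^{-\frac{n-1}2-k}$. As $\rho\to\infty$, $a_\pm$ has an asymptotic expansion in the powers $\rho^{-\frac{n-1}2-l}$, $l\ge0$. Its leading coefficient is $(2\pi)^{\frac{n-1}2}e^{\mp i(n-1)\pi/4}$.
\end{lemmaD}

\section{Decay estimates for the kernels}

We write $K^l=S_1K$, $K^h=\Pi_1K$ and $K_\lambda=P_\lambda K$ for $\lambda\ge2$. The same notation applies to $K_0$ and $\K$.

\subsection{Low frequency part}

\begin{lemma}\label{low}
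{\rm(i)} Let $\nu=1$. Fix $\alpha$ and $C$, and let $\kappa_{j,k}$ be the supremum of $|\partial_x^\alpha K^l|+|\partial_x^\alpha K_0^l|$ over $t\ge0$, $|t-j|\le1$, $|x-k|\le C$. Then
\[
\|(\kappa_{j,k})_k\|_{\ell^m}\lesssim\la j\ra^{-\gamma(m)}\qquad\big(\tfrac n{n-2\sigma}<m\le\infty\big).
\]

{\rm(ii)} Let $\nu=1$, $g\in L^1$ and $t'\ge0$. As $t\to\infty$,
\[
t^{\gamma(2)}\Big\|K^l(t-t')*g-G_\sigma(t)\int g\Big\|_2\to0.
\]
The left side is $O(\|g\|_1)$ uniformly for $t'\le t/2$. For $K_0^l$ the same holds if $\sigma=0$, and it holds with $G_\sigma$ replaced by $0$ if $\sigma>0$.

{\rm(iii)} For $t\le T$ and $\nu\in[0,1]$ we have $|\partial_x^\alpha K^l(t,x)|\lesssim\la x\ra^{-n-c}$.
\end{lemma}

\begin{proof}
For small $\xi$ the characteristic roots are
\[
z_+=-|\xi|^{2-2\sigma}(1+O(|\xi|^{2-4\sigma})),\qquad z_-=-|\xi|^{2\sigma}(1+O(|\xi|^{2-4\sigma})),
\]
and these expansions can be differentiated. Also
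\[
\hat K=\frac{e^{tz_+}-e^{tz_-}}{z_+-z_-},\qquad\hat K_0=\frac{z_+e^{tz_-}-z_-e^{tz_+}}{z_+-z_-}.
\]
On compact sets away from $\xi=0$, both symbols are smooth and all their derivatives decay exponentially in $t$. Hence, for $|\xi|\le2$,
\begin{equation}\label{lowsym}
|\xi|^{2\sigma}|\partial_\xi^\beta\hat K|+|\partial_\xi^\beta\hat K_0|\lesssim|\xi|^{-|\beta|}e^{-ct|\xi|^{2-2\sigma}}.
\end{equation}
A dyadic decomposition bounds the functions in (i) by
\[
C\sum_{\mu\le2}\mu^{n-2\sigma}e^{-ct\mu^{2-2\sigma}}\la\mu x\ra^{-N},
\]
and (i) follows by summation.

For (ii), apply Plancherel's theorem and replace $\xi$ by $t^{-1/(2-2\sigma)}\xi$. The formulas above give the pointwise limits. Since $n>4\sigma$, \eqref{lowsym} gives an $L^2$ majorant.

For (iii), note that $\hat K$ is an entire function of $t$, $|\xi|^2$ and $\nu|\xi|^{2\sigma}$. If $\sigma=0$ it is smooth. If $\sigma>0$ it is a smooth function plus a term whose derivatives are $O(|\xi|^{2\sigma-|\beta|})$, and a dyadic decomposition applies again.
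\end{proof}

\subsection{High frequency part}

All estimates here are uniform in $\nu\in[0,1]$. For $|\xi|\ge1$, put $\omega=(|\xi|^2-\nu^2|\xi|^{4\sigma}/4)^{1/2}$. Then
\begin{equation}\label{highsym}
\hat K=\sum_\pm\frac{\pm e^{\pm it|\xi|}}{2i|\xi|}\,m_\pm(t,|\xi|),\qquad m_\pm=\frac{|\xi|}\omega e^{-\nu t|\xi|^{2\sigma}/2\pm it(\omega-|\xi|)}.
\end{equation}
Since $\omega-|\xi|$ is $\nu^2$ times a symbol of order $4\sigma-1<2\sigma$, we have
\begin{equation}\label{mest}
|\partial_\xi^\beta m_\pm|\lesssim|\xi|^{-|\beta|}e^{-c\nu t|\xi|^{2\sigma}}.
\end{equation}
The functions $\hat K_t/|\xi|$ and $\hat K_0/|\xi|$ have the same form. On $|\xi|\sim\lambda$, the multiplier $m_\pm(t,\cdot)$ has norm $O(e^{-c\nu t})$ on every $L^b$. So Lemma A gives, for $b\ge q_*$,
\begin{equation}\label{hom}
\lambda\|e^{c\nu t}K_\lambda*g\|_b+\|e^{c\nu t}K_{0,\lambda}*g\|_b\lesssim\lambda^{\frac n2-\frac{n+1}b}\|g\|_2.
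\end{equation}

On radial functions, $K_\lambda(t)*$ has the following kernel with respect to $\rho'^{\,n-1}d\rho'$:
\[
k_\lambda(t,\rho,\rho')=C_n\int_0^\infty\hat K(t,\xi)\varphi(\xi/\lambda)J(\rho\xi)J(\rho'\xi)\xi^{n-1}d\xi.
\]
By Lemma D, \eqref{mest} and integration by parts,
\begin{equation}\label{radker}
|\partial_\rho^ik_\lambda|\lesssim\frac{\lambda^{n-1+i}e^{-c\nu t\lambda^{2\sigma}}}{(\la\lambda\rho\ra\la\lambda\rho'\ra)^{\frac{n-1}2}}\sum_{\pm,\pm}\la\lambda(t\pm\rho\pm\rho')\ra^{-N}.
\end{equation}
The case $\rho'=0$ is
\begin{equation}\label{point}
|K_\lambda(t,x)|\lesssim\lambda^{n-1}e^{-c\nu t\lambda^{2\sigma}}\la\lambda x\ra^{-\frac{n-1}2}\la\lambda(t-|x|)\ra^{-N}.
\end{equation}
Summing over $\lambda$, and arguing in the same way for derivatives and for $K_0$, we get
\begin{equation}\label{off}
|\partial_x^\alpha K^h|+|\partial_x^\alpha K_0^h|\lesssim e^{-c\nu t}\la x\ra^{-N}\qquad(|x|\ge2t+1).
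\end{equation}

\begin{lemma}\label{high}
Let $q_*'\le r<\frac{2n}{n+1}$ and $\frac1b=\frac1r-\frac2{n+1}$. Then
\begin{gather}
\|\K^hF\|_b\lesssim\|F\|_r,\qquad\|\K_\lambda F\|_\infty\lesssim\lambda^{\frac{n+1}b}\|F\|_r,\label{HO}\\
\sup_t\|(\K^hF,\partial_t\K^hF)(t)\|_{H^{1/2}\times H^{-1/2}}\lesssim\|F\|_{q_*'}.\label{energy}
\end{gather}
These bounds remain true if the kernels are multiplied by $e^{c\nu t}$. If $F$ is radial and $\rho=|x|$, then
\begin{equation}\label{rad}
|\partial_\rho^i\K_\lambda F(t,x)|\lesssim\lambda^{i+\frac{n+1}b}\la\lambda x\ra^{-\frac{n-1}2}\|F\|_r.
\end{equation}
\end{lemma}

\begin{proof}
Since $r'\frac{n-1}2>n$, the second bound in \eqref{HO} and the bound \eqref{rad} follow from \eqref{point}, \eqref{radker} and H\"older's inequality. The bound \eqref{energy} follows from the dual of \eqref{hom} with $b=q_*$ and the Littlewood--Paley inequality.

For the first bound in \eqref{HO}, rescale $K_\lambda$ to $\lambda^{1-n}K_\lambda(t/\lambda,x/\lambda)$. Let $A_j$ be space-time convolution with the part of this kernel where $1+t\in[T,2T)$, $T=2^j$. By \eqref{point},
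\[
\|A_j\|_{L^1\to L^\infty}\lesssim T^{-(n-1)/2}.
\]
If $F$ is supported in a time interval of length $T$, then Minkowski's inequality and \eqref{hom} give
\[
\|A_jF\|_{q_*}\lesssim\int\|F(t)\|_2\,dt\le T^{1/2}\|F\|_2.
\]
Summing over such intervals removes the support condition. By duality, $\|A_j\|_{L^{q_*'}\to L^2}\lesssim T^{1/2}$ as well.

Interpolation now gives
\[
\|A_j\|_{L^r\to L^b}\lesssim T^{1-\frac{n+1}2(\frac1r-\frac1b)}
\]
on the triangle with vertices $(1,0)$, $(\frac12,\frac1{q_*})$, $(\frac1{q_*'},\frac12)$. The line $\frac1r-\frac1b=\frac2{n+1}$ meets the interior of this triangle in the segment $r<\frac{2n}{n+1}$, $b>\frac{2n}{n-1}$. On this segment $\sum_j A_j$ is of restricted weak type by Lemma B, and therefore bounded by the Marcinkiewicz theorem. The estimate is scale invariant, so $\|\K_\lambda F\|_b\lesssim\|F\|_r$. As $r\le2\le b$, the Littlewood--Paley inequality sums it over $\lambda$.

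The factor $e^{c\nu t}$ does not affect any step.
\end{proof}

Together with Lemma \ref{low}(iii), this shows that on a bounded time interval $\K$ maps $L^r$ to $L^b$, and that $u=u^{\lin}+\K F$ satisfies
\begin{equation}\label{basic}
\|u\|_{q_*}+\sup_t\|(u,u_t)\|_{H^{1/2}\times H^{-1/2}}\lesssim\|(u_0,u_1)\|_{H^{1/2}\times H^{-1/2}}+\|F\|_{q_*'}.
\end{equation}

\section{Estimate of the nonlinear term}

\begin{lemma}\label{chain}
Let $1<r,b<\infty$, $1<a\le\infty$, $\frac1r=\frac{p-1}a+\frac1b$ and $0<s<p+\frac1r$. For functions on $\R^n$,
\begin{equation}\label{chain1}
\|\Pi_\lambda f(u)\|_r\lesssim\|u\|_a^{p-1}\sum_{1/2\le\mu\le\lambda}(\mu/\lambda)^s\|\Pi_\mu u\|_b.
\end{equation}
Consequently, on $\R^n$ or in space-time, and uniformly in $R\le\infty$,
\begin{equation}\label{chain2}
\|f(u)\|_{r,s,R}\lesssim\|u\|_a^{p-1}\|u\|_{b,s,R}.
\end{equation}
\end{lemma}

\begin{proof}
The bound \eqref{chain2} follows from \eqref{chain1} with a slightly larger $s$, by H\"older's inequality in $t$ and Young's inequality for sequences. In \eqref{chain1} we may increase $s$. So we assume that $s>p$ is not an integer, and then $1<s<p+1<2p$. We may also assume $\lambda\ge1$.

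Write $v=S_\lambda u=\sum_{1\le\mu\le\lambda}u^\mu$, where $u^1=S_1u$ and $u^\mu=P_\mu u$ for $\mu\ge2$. We have
\[
\|f(u)-f(v)\|_r\lesssim\|u\|_a^{p-1}\|\Pi_\lambda u\|_b,\qquad\|u^\mu\|_b\le\|\Pi_\mu u\|_b+\|\Pi_{\mu/2}u\|_b.
\]
By Lemma C it remains to estimate $\Delta^M_{he_i}f(v)$ for $M=[p]+3$ and $h\le1/\lambda$. A prime on $v$ denotes $\partial_{x_i}$.

(Step 1) Let $\mathcal M$ be the maximal operator, $u^*=\mathcal Mu$ and $g=\sum_{\mu\le\lambda}(\mu/\lambda)^s\mathcal Mu^\mu$. Put
\[
\omega_1(x)=\lambda^{-1}|v'(x)|,\qquad\omega_j(x)=\lambda^{-j}\sup_{|y-x|\le M/\lambda}|\partial_{x_i}^jv(y)|\quad(2\le j\le M).
\]
We claim that
\begin{equation}\label{ptw}
|\Delta^M_{he_i}f(v)|\lesssim(u^*)^{p-1}g+\omega_1^p\min\{1,\omega_1/|v|\}^{M-p}.
\end{equation}
We have $|v|\lesssim u^*$ and
\[
\omega_j\lesssim\sum_{\mu\le\lambda}(\mu/\lambda)^j\min\{u^*,(\lambda/\mu)^sg\}.
\]
For $j\ge2$ put $\beta_j=\max\{1,s/j\}$, so that $\beta_j\le\min\{p,M/j\}$. Summing the series gives
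\begin{equation}\label{omj}
\omega_j\lesssim u^*,\qquad(u^*)^{p-\beta_j}\omega_j^{\beta_j}\lesssim(u^*)^{p-1}g\qquad(j\ge2).
\end{equation}
Let $\bar\omega=\max_j\omega_j$, and fix a large constant $C_0$.

If $|v(x)|\le C_0\bar\omega$, then $|v|\lesssim\bar\omega$ on the segment $[x,x+Mhe_i]$. The difference is then $O(\bar\omega^p)$. This gives \eqref{ptw}: directly if $\bar\omega=\omega_1$, and by \eqref{omj} otherwise.

If $|v(x)|>C_0\bar\omega$, then $|v|\sim|v(x)|$ on the segment and $\lambda^{-1}|v'|\le\omega_1+M\omega_2$ there. The chain rule and \eqref{fass} bound the difference by
\[
C|v(x)|^p\sum_{j=1}^M\big(\omega_j/|v(x)|\big)^{M/j}.
\]
The term $j=1$ is the last term in \eqref{ptw}. A term with $j\ge2$ is at most $|v|^{p-\beta_j}\omega_j^{\beta_j}$, and \eqref{omj} applies. This proves \eqref{ptw}.

The maximal theorem bounds the $L^r$ norm of $(u^*)^{p-1}g$ by the right side of \eqref{chain1}.

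(Step 2) Put $q=pr$ and $Z_\rho=\{|v|\le\rho|v'|\}$. Restrict $v$ to a line parallel to $e_i$. On almost every such line, $v'$ tends to $0$ at infinity. On a component $I$ of $\{v'\ne0\}$ the function $v$ is monotone, and $|v|\le\rho\sup_I|v'|$ on $I\cap Z_\rho$. Hence
\[
\int_{I\cap Z_\rho}|v'|^q\le2\rho\sup_I|v'|^q.
\]
Since $v'$ vanishes at the ends of $I$, we have $\sum_I\sup_I|v'|^q\le\operatorname{Var}_q(v')^q$, where $\operatorname{Var}_q$ is the $q$-variation. This is a seminorm, and
\[
\operatorname{Var}_q(w)^q\lesssim\int\big|(|w|^{q-1}w)'\big|\lesssim\|w\|_q^{q-1}\|w'\|_q.
\]
Apply this to each $(u^\mu)'$, integrate over the lines, and use Bernstein's inequality. We obtain
\[
\|v'1_{Z_\rho}\|_q\lesssim\rho^{1/q}\sum_{\mu\le\lambda}\mu^{1+1/q}\|u^\mu\|_q.
\]
Since $M-p\ge2$, the last term of \eqref{ptw} is at most $C\lambda^{-p}|v'|^p\sum_{l\ge0}4^{-l}1_{Z_{2^l/\lambda}}$. Its $L^r$ norm is therefore bounded by
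\[
C\Big(\sum_{\mu\le\lambda}(\mu/\lambda)^{1+1/q}\|u^\mu\|_q\Big)^p\lesssim\|u\|_a^{p-1}\sup_{\mu\le\lambda}(\mu/\lambda)^s\|u^\mu\|_b.
\]
Here we used $\|u^\mu\|_q^p\lesssim\|u\|_a^{p-1}\|u^\mu\|_b$ and $p(1+1/q)=p+1/r>s$.
\end{proof}

For $\phi\in C_c^\infty(\R^n)$ and $\mu\le\lambda$, Lemma C gives $\|\Pi_\lambda(\phi u^\mu)\|_b\lesssim(\mu/\lambda)^N\|u^\mu\|_b$. So multiplication by $\phi$ is bounded for $\|\cdot\|_{b,s,R}$, uniformly in $R$.

\section{Estimates of a convolution term}

\subsection{Localized estimates}

Under the assumptions of Theorem \ref{exist}, we choose space-time norms $X$ and $Y$ as follows.

(A) In Case 1 with $Q\le q_*$, take $X=L^{q_*}$ and $Y=L^{q_*'}$.

(B) In Case 1 with $Q>q_*$, put $b_*=\frac{2n(n+1)}{(n-1)^2}$. For $q_*<b<\min\{Q,b_*\}$ let
\[
\frac1r=\frac1b+\frac2{n+1},\qquad s=(n+1)\Big(\frac1b-\frac1Q\Big).
\]
Then $r<\frac{2n}{n+1}$. As $b$ increases to $\min\{Q,b_*\}$, either $s\to0$ or $s-\frac1r\to s_c-\frac32$. By \eqref{main} we can therefore fix $b$ with $s<p+\frac1r$. Take $\|u\|_X=\|u\|_Q+\|u\|_{b,s}$ and $\|F\|_Y=\|F\|_{r,s}$.

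(C) In Case 2, put $r=\max\{2,\frac{n-1}p\}$ and $s=\frac nr-\theta$, with $\theta>0$ small. Then $s<p+\frac1r$. Take $\|u\|_X=\|u\|_\infty+\|u\|_{r,s}$ and $\|F\|_Y=\|F\|_{r,s}$, where now $L^\infty_tL^r_x$ replaces $L^r$ in the definition of $\|\cdot\|_{r,s}$.

For $j\ge0$ put
\[
x_{j,k}(u)=\|1_{[j,j+1]}(t)\chi_ku\|_X,\qquad y_{j,k}(F)=\|1_{[j,j+1]}(t)\chi_kF\|_Y.
\]

\begin{lemma}\label{loc}
With $d_k=\|\chi_ku_0\|_{H^{\bar s}}+\|\chi_ku_1\|_{H^{\bar s-1}}$, we have
\begin{align}
x_{j,k}(\K^hF)&\lesssim\sum_{j'\le j}\sum_{k'}e^{-c(j-j')}\la k-k'\ra^{-N}y_{j',k'}(F),\label{loc1}\\
x_{j,k}(\Pi_1u^{\lin})&\lesssim e^{-cj}\sum_{k'}\la k-k'\ra^{-N}d_{k'},\label{loc2}\\
y_{j,k}(f(u))&\lesssim\sum_{|k'-k|\le C}x_{j,k'}(u)^p.\label{loc3}
\end{align}
The bound \eqref{loc1} also holds for the pair of norms $(L^{q_*},L^{q_*'})$, and for the pair $(\|\cdot\|_{b,s,R},\|\cdot\|_{r,s,R})$ with $r,b$ as in Lemma \ref{high}. For these pairs it is uniform in $R$, and on bounded time intervals it is uniform in $\nu\in[0,1]$.
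\end{lemma}

\begin{proof}
We first check that $\K^h:Y\to X$, even with the kernel multiplied by $e^{ct}$. In (A), and for the two additional pairs, this is \eqref{HO}, because $\K^h$ commutes with $\Pi_\lambda$. In (B), the two bounds in \eqref{HO} also give $\|\K_\lambda F\|_Q\lesssim\lambda^s\|\Pi_{\lambda/4}F\|_r$, and the Littlewood--Paley inequality applies.

In (C), put $\kappa=(n-1)(\frac12-\frac1r)$, which is less than $\frac{1+2\sigma}{1-2\sigma}$. Interpolate between Plancherel's theorem and the $L^1_x$ bound given by \eqref{point}. This shows that $K_\lambda(t)*$ has norm $O(\lambda^{-1}\la\lambda t\ra^\kappa e^{-ct\lambda^{2\sigma}})$ on $L^r$. The integral in $t$ is
\[
O(\lambda^{-1-2\sigma+(1-2\sigma)\kappa})=O(\lambda^{-2\theta}).
\]
Bernstein's inequality then gives the $L^\infty$ bound as well.

Similarly, $\|e^{ct}\Pi_1u^{\lin}\|_X\lesssim\|(u_0,u_1)\|_{H^{\bar s}\times H^{\bar s-1}}$. In (A) and (B) this follows from \eqref{hom}, since $s+\frac n2-\frac{n+1}b=s_c$ in (B). In (C) it follows from Bernstein's inequality.

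Now split $F$ and the data into the pieces indexed by $(j',k')$ and $k'$. If $|k-k'|\le C(1+j-j')$, the estimates just proved give a factor $e^{-c(j-j')}$, part of which absorbs $\la k-k'\ra^N$. Otherwise we use \eqref{off}. This proves \eqref{loc1} and \eqref{loc2}.

Finally, $\chi_kf(u)=\chi_kf(\tilde\chi_ku)$, where $\tilde\chi_k$ is a finite sum of the $\chi_{k'}$ that equals $1$ on the support of $\chi_k$. So \eqref{loc3} follows from H\"older's inequality in (A), and from Lemma \ref{chain} in (B) and (C).
\end{proof}

\subsection{Focusing estimate}

Here $\eta>0$ and $p\notin2\N$, so $n\ge11$ and $Q>b_*$. Radial functions are regarded as functions of $\rho=|x|$. If $p$ is an integer, $C^p$ means $C^{p-1,1}$. Fix a non-integer $s_1\in(p+\frac12,p+1)$. Put
\[
H(y)=\int_0^\infty\sin\big(y\xi+\tfrac{(n-1)\pi}4\big)\xi^{\frac{n-3}2}\varphi(\xi)\,d\xi.
\]
Away from the origin, the Fourier transform of $|y|^p$ is $-2\Gamma(p+1)\sin(\frac{\pi p}2)|\xi|^{-p-1}$, which does not vanish. We can therefore fix $\tau\in\R$ with
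\[
\int_\R|y|^pH(\tau-y)\,dy\ne0.
\]

\begin{lemma}\label{focus}
Let $g\in L^Q((0,2)\times\R^n)$ be radial, and put $g_d(\rho)=d^{\frac2{p-1}}g(1-d,d\rho)$. Assume that for every $\theta>0$,
\begin{equation}\label{greg}
\|g_d\|_{C^{s_1}([1/4,4])}\le C_\theta d^{-\eta-\theta}\qquad(0<d\le1).
\end{equation}
Let $R\to\infty$ and $t_R=1+\tau_R/R$, where $\tau_R\to\tau$. Suppose that either $\sigma=0$ and $\nu=\nu_0$ is fixed, or $\sigma>0$, $\nu R^{2\sigma}\to0$ and $\nu_0=0$. Then
\[
R^{p-\frac{n-3}2}(\K_R|g|^p)(t_R,0)\to c_*\int_Ze^{-\nu_0(1-t)/2}(1-t)^{\frac{n-1}2}|g_\rho(t,1-t)|^p\,dt,
\]
where $Z=\{t\in(0,1):g(t,1-t)=0\}$ and $c_*\neq0$ is a constant.
\end{lemma}

\begin{proof}
(Step 1) Let $F$ be radial and supported in $\frac14\le\rho\le4$, and let $\phi\in C_c^\infty([\frac12,2])$. For $\Lambda\ge1$ and $t\ge0$ we claim that
\begin{equation}\label{oneD}
\Big|\int F\,\mathcal F^{-1}\big[e^{\pm it|\xi|}|\xi|^{-1}\phi(|\xi|/\Lambda)\big]dx\Big|\lesssim\Lambda^{\frac{n-3}2-p}\|\phi\|_{C^N}\|F\|_{C^p}.
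\end{equation}
Use polar coordinates and expand $J$ by Lemma D, far enough for the remainder to be negligible. The terms of order $l$ have the form
\[
\Lambda^{\frac{n-3}2-l}\int F(\rho)\rho^{\frac{n-1}2-l}\Lambda H_l(\Lambda(t\pm\rho))\,d\rho,
\]
where $H_l$ is a Schwartz function all of whose moments vanish. Each of these integrals is $O(\Lambda^{-p}\|F\|_{C^p})$, which proves \eqref{oneD}. Only the terms with $l=0$ and argument $t-\rho$ contribute to leading order.

(Step 2) Write $d=1-t$, and let $\theta>0$ be small. We have $|g|^p\in L^{Q/p}$. By H\"older's inequality and \eqref{point}, the times with $d\le R^{\theta-1}$ contribute $O(R^{\frac2{p-1}+C\theta})$ to $(\K_R|g|^p)(t_R,0)$. This is $o(R^{\frac{n-3}2-p})$, because $\frac{n-3}2-p=\eta+\frac2{p-1}$.

Let $\chi_*\in C_c^\infty((\frac14,4))$ equal $1$ on $[\frac12,2]$. For $d>R^{\theta-1}$, \eqref{point} lets us insert the factor $\chi_*(|x|/d)$ with a total error $O(R^{-N})$. It remains to find the limit of $\int_{R^{\theta-1}<d<1}I_R(t)\,dt$, where
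\[
I_R(t)=R^{p-\frac{n-3}2}\int\chi_*(|x|/d)|g(t,x)|^pK_R(t_R-t,x)\,dx.
\]
Rescale $x$ by $d$, and apply \eqref{highsym}, \eqref{mest} and \eqref{oneD} with $\Lambda=Rd$. This gives
\begin{equation}\label{IR}
|I_R(t)|\lesssim d^{\eta-1}\big\||g_d|^p\big\|_{C^p([1/4,4])}.
\end{equation}

(Step 3) On $[\frac14,4]$ we have
\[
\big\||w|^p\big\|_{C^p}\lesssim\|w\|_\infty^{p-p/s_1}\|w\|_{C^{s_1}}^{p/s_1}.
\]
To see this, normalize $\|w\|_\infty=1$ and rescale intervals of length $\|w\|_{C^{s_1}}^{-1/s_1}$ to unit length. The claim then reduces to the fact that a composition of $C^p$ functions is $C^p$. The Gagliardo--Nirenberg inequality gives
\[
\|w\|_\infty\lesssim\|w\|_Q^{1-\vartheta_0}\|w\|_{C^{s_1}}^{\vartheta_0},\qquad\vartheta_0=\frac1{1+Qs_1}.
\]
Moreover $\|g_d\|_{L^Q([1/4,4])}\lesssim d^{1/Q}\|g(t)\|_Q$. From \eqref{greg} and \eqref{IR} we obtain
\[
|I_R(t)|\lesssim d^{\eta-1-\vartheta(\eta+\theta)}\big(1+d^{1/Q}\|g(t)\|_Q\big)^p,\qquad\vartheta=\frac{p(Q+1)}{Qs_1+1}.
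\]
Since $s_1>p+\frac2{n+1}$, we have $\vartheta<1$. For small $\theta$ the right side is integrable in $t$ by H\"older's inequality, and it does not depend on $R$.

(Step 4) Fix $t\in(0,1)$. By \eqref{highsym}, $m_\pm(t_R-t,R\,\cdot)\to e^{-\nu_0d/2}$ in $C^\infty([\frac12,2])$. Hence Step 1 gives
\[
I_R(t)=C_ne^{-\nu_0d/2}R^p\int F(d+y/R)H(\tau_R-y)\,dy+o(1),
\]
where $F(\rho)=\chi_*(\rho/d)\rho^{\frac{n-1}2}|g(t,\rho)|^p$ and $C_n>0$.

If $g(t,d)\ne0$, then $F$ is $C^{s_1}$ near $d$. The limit is $0$, because the moments of $H$ vanish. If $g(t,d)=0$, then $R^pF(d+y/R)$ is $O(|y|^p)$ and tends to $d^{\frac{n-1}2}|g_\rho(t,d)|^p|y|^p$. The lemma follows by dominated convergence and the choice of $\tau$.
\end{proof}

\section{Proof of Theorems \ref{exist} and \ref{profile}}

\subsection{Uniqueness}
By \eqref{loc1} and Lemma \ref{low}(iii), on bounded time intervals,
\begin{equation}\label{amal}
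\big\|(\|\chi_k\K F\|_{q_*})_k\big\|_{\ell^q}\lesssim\big\|(\|\chi_kF\|_{q_*'})_k\big\|_{\ell^q}\qquad(1\le q\le\infty).
\end{equation}
By H\"older's inequality,
\begin{equation}\label{diff}
\|\chi_k(f(u)-f(v))\|_{q_*'}\lesssim(\|\tilde\chi_ku\|_Q+\|\tilde\chi_kv\|_Q)^{p-1}\|\chi_k(u-v)\|_{q_*}.
\end{equation}
For two solutions, the first factor on the right is small on short time intervals, uniformly in $k$. So \eqref{amal} with $q=q_*$ gives uniqueness.

\subsection{Existence}
Define
\[
\|u\|_{\mathcal X}=\sup_{j\ge0}\ \max_{q\in\{p,\infty\}}\la j\ra^{\gamma(q)}\|(x_{j,k}(u))_k\|_{\ell^q}.
\]
By interpolation, this norm controls the same quantity for all $q\in[p,\infty]$. Since $p>\frac n{n-2\sigma}$, Lemma \ref{low}(i) and \eqref{loc2} give $\|u^{\lin}\|_{\mathcal X}\lesssim\|(u_0,u_1)\|_{D^{\bar s}}$.

The assumption $p>p_\sigma$ means that $\zeta:=p\gamma(p)-1>0$. By \eqref{loc3}, for $1\le l\le\infty$,
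\begin{equation}\label{Fdec}
\|(y_{j,k}(f(u)))_k\|_{\ell^l}\lesssim\la j\ra^{-p\gamma(pl)}\|u\|_{\mathcal X}^p,\qquad p\gamma(pl)=1+\zeta+\frac{n(1-1/l)}{2-2\sigma}.
\end{equation}
Let $q>\frac n{n-2\sigma}$. We estimate the $\ell^q$ norm of $(x_{j,k}(\K f(u)))_k$ in three parts, omitting the factor $\|u\|_{\mathcal X}^p$.

The high frequency part is $O(\la j\ra^{-p\gamma(pq)})$ by \eqref{loc1}, and $p\gamma(pq)>\gamma(q)$.

For the low frequency part with source times $j'\le j/2$, use Lemma \ref{low}(i) with $m=q$ and \eqref{Fdec} with $l=1$. This gives $O(\la j\ra^{-\gamma(q)})$.

For the low frequency part with $j/2<j'\le j$, choose $m\in(\frac n{n-2\sigma},q]$ with $\gamma(m)<1$. Define $l$ by $1+\frac1q=\frac1m+\frac1l$. Young's inequality gives the bound
\begin{equation}\label{late}
\sum_{j/2<j'\le j}\la j-j'\ra^{-\gamma(m)}\la j\ra^{-p\gamma(pl)}\lesssim\la j\ra^{-\gamma(q)-\zeta}.
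\end{equation}

Thus $\|\K f(u)\|_{\mathcal X}\lesssim\|u\|_{\mathcal X}^p$. For small data, $u\mapsto u^{\lin}+\K f(u)$ maps a small closed ball of $\mathcal X$ into itself.

Let $\mathcal X_0$ be defined like $\mathcal X$, with $L^{q_*}$ in place of $X$. By Fatou's lemma the ball is complete for the $\mathcal X_0$ distance. The same computation, with \eqref{diff} in place of \eqref{loc3}, shows that the map is a contraction for this distance.

For the fixed point, \eqref{Fdec} gives $f(u)\in L^1\cap L^{q_*'}$. By \eqref{basic} and a density argument, $u\in L^{q_*}$ on bounded intervals and $(u,u_t)$ is continuous in $H^{1/2}\times H^{-1/2}$. Since $p<\max\{Q,q_*\}$, the norm of $\mathcal X$ gives the remaining integrability in \eqref{class}. Theorem \ref{exist} is proved. \qed

\subsection{The profile}
The term $\Pi_1u^{\lin}$ decays exponentially in $L^2$. By \eqref{energy} with its exponential factor and by \eqref{Fdec},
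\[
\|\K^hf(u)(t)\|_2\lesssim t^{-p\gamma(pq_*')},\qquad p\gamma(pq_*')-\gamma(2)=\zeta+\frac{2-n/(n+1)}{2-2\sigma}>0.
\]
Since $2>\frac n{n-2\sigma}$, we may take $q=2$ in \eqref{late}. So the source times in $[t/2,t]$ contribute $O(t^{-\gamma(2)-\zeta})$ to $\|\K^lf(u)(t)\|_2$. To the remaining integral and to $S_1u^{\lin}$ we apply Lemma \ref{low}(ii). Dominated convergence in the source time is justified because $f(u)\in L^1$. This proves Theorem \ref{profile}. \qed

\section{Proof of Theorem \ref{non}}

Throughout this section $f(u)=|u|^p$ and $\eta>0$. Given a small $\theta>0$, take $r,b$ as in Lemma \ref{high} with $r$ close to $\frac{2n}{n+1}$, and take $s<p+\frac1r$ close to $p+\frac1r$. We can arrange that
\begin{equation}\label{expo}
\frac{n+1}b-s<\frac{n-3}2-p+\theta.
\end{equation}
Note that $q_*<b<Q$.

Let $u$ be any solution on $[0,2]$. By Chebyshev's inequality there is $t_R=1+\tau_R/R$ with $|\tau_R-\tau|\le1/\log R$ and $\|u(t_R)\|_Q^Q\le R\log R\,\|u\|_Q^Q$. Bernstein's inequality then gives
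\begin{equation}\label{upper}
|P_Ru(t_R,0)|\lesssim R^{\frac2{p-1}}(\log R)^{1/Q}\|u\|_Q.
\end{equation}
In (i) and (iii) we contradict this bound.

\subsection{Proof of (i)}
Let $\sigma=0$ and $\nu\in\{0,1\}$.

(Step 1) We construct a solution, in a small region, that vanishes on a piece of the cone $\rho=1-t$. Put
\[
y=1-t-\rho,\qquad z=1+t-\rho,\qquad u=\vare e^{-\nu t/2}\rho^{-\frac{n-1}2}V.
\]
The radial equation becomes
\[
V_{yz}=\mathcal N(y,z,V):=c_1V+\vare^{p-1}c_2|V|^p,
\]
where $c_1,c_2$ are smooth near $(0,0)$ and independent of $\vare$. We work in the triangle $\mathcal T=\{0\le y\le z\le z_1\}$. This is the domain of dependence of its side $y=z$, which lies in $\{t=0\}$.

Let $\phi(z)=\exp(-1/(z_1/2-z))$ for $z<z_1/2$, and $\phi(z)=0$ otherwise. For small $z_1$, the contraction principle gives a continuous solution, with $|V|\le2$, of
\[
V(y,z)=\phi(z)+\int_0^y\Big(1+\int_{y'}^z\mathcal N(y',z',V)\,dz'\Big)dy'.
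\]
It satisfies
\begin{equation}\label{VyVz}
V_y=1+\int_y^z\mathcal N\,dz'\in[\tfrac12,\tfrac32],\qquad V_z=\phi'+\int_0^y\mathcal N\,dy'.
\end{equation}
In particular $V\ge\phi+y/2$.

We claim that for every $k\ge1$ and $\theta'>0$, the derivative $\partial_z^kV$ is continuous on $\{V>0\}$ and $|\partial_z^kV|\lesssim V^{1-\theta'}$. Assume this for orders below $k$. Each term of $\partial_z^{k-1}(V^p)$ is then $O(V^{p-l}V^{l(1-\theta')})$ for some $l<k$, which is bounded for small $\theta'$. So we may differentiate the second formula in \eqref{VyVz}. This gives $|\partial_z^kV|\lesssim|\phi^{(k)}|+y\lesssim V^{1-\theta'}$, and the claim follows.

On the set $\{V>0\}=\{y>0\}\cup\{z<z_1/2\}$, the nonlinearity is smooth. Mixed derivatives of $V$ are given by the equation, and pure $y$-derivatives by the first formula in \eqref{VyVz}, both in terms of derivatives of lower order. By induction, $V$ is smooth on this set, with local bounds uniform in $\vare\le1$.

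This set contains the side $y=z$. So the Cauchy data of $u$ on $1-z_1\le\rho\le1$ are smooth and $O(\vare)$ in every $C^k$. Extend them to radial data with the same bounds, supported in $|x|\le2$.

(Step 2) Suppose that these data have a solution $u$ on $[0,2]$. By uniqueness it is radial. Split $[0,2]$ into finitely many intervals $I_i$ on which $\|u\|_{L^Q(I_i\times\R^n)}$ is at most a small number $\delta_0$. By \eqref{chain2} and the bound $\K:L^r\to L^b$,
\[
\|1_{I_i}u\|_{b,s,R}\le C+C\delta_0^{p-1}\sum_{i'\le i}\|1_{I_{i'}}u\|_{b,s,R}.
\]
These norms are finite for $R<\infty$, since $u\in L^b$. By induction on $i$, they are bounded uniformly in $R$. Hence $\|\Pi_\lambda f(u)\|_r\lesssim\lambda^{-s}$. Now \eqref{rad} and \eqref{expo} give, for every $\theta>0$,
\[
|\partial_\rho^iP_\lambda u(t,x)|\lesssim\lambda^{i+\frac{n-3}2-p+\theta}\la\lambda x\ra^{-\frac{n-1}2}\qquad(\lambda\ge2).
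\]
The part $S_1u$ is bounded together with its spatial derivatives. On $|x|\sim d$, sum separately over $\lambda\le1/d$ and $\lambda>1/d$. Since $\frac{n-3}2>p$ and $s_1<p+1$, this gives \eqref{greg} for $g=u$.

(Step 3) In particular $u$ is locally bounded away from $\rho=0$. By d'Alembert's formula and Gronwall's inequality, it coincides on $\mathcal T$ with the function of Step 1. So $u=0$ and $u_\rho\ne0$ on the segment $y=0$, $z_1/2\le z\le z_1$. The integral in Lemma \ref{focus} is therefore positive. Since $P_Ru^{\lin}$ is bounded,
\[
|P_Ru(t_R,0)|\gtrsim R^{\frac{n-3}2-p}=R^{\frac2{p-1}+\eta}
\]
for large $R$. This contradicts \eqref{upper}. \qed

\subsection{Reduction of (ii) and (iii)}

We need the following compactness property. Let $u^{(j)}$ be solutions on $[0,T]$ with damping coefficients $\nu_j\to\nu$. Suppose that they are bounded in $L^Q$, and that their data are bounded in $H^{1/2}\times H^{-1/2}$ and converge as distributions. Then a subsequence converges almost everywhere to a solution with coefficient $\nu$ and the limit data.

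Indeed, split $[0,T]$ into a bounded number of intervals with small $L^Q$ norm. Then \eqref{basic} bounds $u^{(j)}$ in $L^{q_*}$, and it bounds $(u^{(j)},\partial_tu^{(j)})$ in $L^\infty(H^{1/2}\times H^{-1/2})$. So a subsequence converges in $L^2_{\rm loc}$ and almost everywhere to some $u$. Also $f(u^{(j)})\to f(u)$ weakly in $L^{q_*'}$, and we may pass to the limit in \eqref{class}.

Let $D$ be $D^{s_c}$ or $D^\infty$. Let $E_T\subset D$ be the set of data that have a solution on $[0,T]$ with $\|u\|_Q\le1$. This set is closed, by the compactness property. The data that have a local solution form the set $\bigcup_mE_{1/m}$. By Baire's theorem it suffices to show that $E_T$ has no interior point.

Suppose that $E_T$ contains $\Phi_0+\{\|\Phi\|\le c_0\}$, where $\|\cdot\|$ is one of the norms defining $D$. If $L\in\N$ and $\|\Phi\|\le c_0/L$, then
\[
\Phi_0+\sum_{i=1}^L\Phi(\cdot-ije_1)\in E_T\qquad(j\in\N).
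\]
For each $i$, translate the corresponding solutions by $ije_1$ and let $j\to\infty$. This gives $L$ solutions with data $\Phi$. By Fatou's lemma, the $Q$th powers of their $L^Q$ norms have sum at most $1$. Hence
\begin{equation}\label{small}
\|\Phi\|\le c_0\ \Longrightarrow\ \Phi\text{ has a solution on }[0,T]\text{ with }\|u\|_Q\lesssim\|\Phi\|^{1/Q}.
\end{equation}

To contradict \eqref{small} we use the scaling
\begin{equation}\label{scale}
U(t,x)=\delta^{\frac2{p-1}}u(\delta t,\delta x),\qquad\delta\to0.
\end{equation}
It preserves the $L^Q$ norm. For small $\delta$, the function $U$ is a solution on $[0,2]$ with $\nu=\delta^{1-2\sigma}$.

\subsection{Proof of (ii)}
Take the data $(u_0,u_1)$ of (i) for $\nu=0$. Since $s_c>1$, the data
\[
\big(\delta^{-\frac2{p-1}}u_0(\cdot/\delta),\ \delta^{-1-\frac2{p-1}}u_1(\cdot/\delta)\big)
\]
are $O(\vare)$ in $D^{s_c}$, uniformly in $\delta\le1$. For small $\vare$, \eqref{small} applies to them. The rescaled solutions \eqref{scale} have data $(u_0,u_1)$ and are bounded in $L^Q$. Letting $\delta\to0$, we obtain a solution of the undamped equation on $[0,2]$. This contradicts (i). \qed

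\subsection{Proof of (iii)}

(Step 1) Take $\phi_0\in C_c^\infty$ equal to $1$ near $0$. Since $\sigma\in(0,\frac12)$, there is $\phi_1\in C_c^\infty(\R^n\setminus\{0\})$ with $(-\Delta)^\sigma\phi_1(0)=-2n-2$. Let $v$ solve the linear equation with data
\[
\big((\delta^2-|x|^2)\phi_0,\ -2\delta\phi_0+\phi_1\big).
\]
All derivatives of $v$ are bounded for $t\le1$, uniformly in $\delta$. The equation gives $v_{tt}(0,0)=2+O(\delta)$. By Taylor's formula, for $t\le2$ and $|x|\le10$,
\[
v(\delta t,\delta x)=\delta^2B_0(t,x)+O(\delta^3),\qquad B_0=(1-t)^2-|x|^2.
\]
For all $x$ we also have $|\partial_x^\alpha[v(\delta t,\delta x)]|\lesssim\delta^2\la x\ra^2$.

Apply \eqref{small} to $\delta^{1/(p-1)}$ times these data, and define $U$ by \eqref{scale}. Put
\[
A=\delta^{\frac3{p-1}},\qquad\beta=A\delta^2,\qquad R=\delta^{-\frac{1-2\sigma}{(p+1)^2}},
\]
where $\delta\to0$ along values that make $R$ dyadic. Then
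\[
U^{\lin}=Av(\delta t,\delta x),\qquad\|U\|_Q\lesssim\delta^c,\qquad A^p=\beta\delta,\qquad\nu R^{2\sigma}\to0.
\]
Below, $c$ does not depend on $\theta$, and all norms are taken over $0\le t\le2$.

(Step 2) Let $W=U-U^{\lin}=\K f(U)$. Since $|U^{\lin}|\lesssim A$, \eqref{amal} and H\"older's inequality give
\[
\sup_k\|\chi_kW\|_{q_*}\lesssim\sup_k\|\chi_kf(U)\|_{q_*'}\lesssim A^p+\delta^c\sup_k\|\chi_kW\|_{q_*}.
\]
So both suprema are $O(A^p)$. By Lemma \ref{low}(iii), all spatial derivatives of $\K^lf(U)$ are $O(A^p)$. Write
\[
U=B+w,\qquad B=U^{\lin}+\K^lf(U),\qquad w=\K^hf(U).
\]
Then $\|\tilde\chi_kw\|_Q\lesssim\delta^c$, and
\begin{equation}\label{Best}
|B|\lesssim A,\qquad|\partial_x^\alpha B|\lesssim\beta\la x\ra^2,\qquad|B-\beta B_0|\lesssim\beta\delta\ \text{ for }|x|\le10.
\end{equation}

(Step 3) Put $\Omega=\sup_k\la k\ra^{-2p}\|\chi_kw\|_{b,s,R}$, which is finite because $w\in L^b$. Write $f(U)=f(B)+f(w)+E$. Then $|E|\lesssim|B|^{p-1}|w|$ if $p\le2$. If $p>2$, we must add $|B||w|^{p-1}$ to this bound. By H\"older's inequality,
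\[
\|\chi_kE\|_{r,s,R}\lesssim R^s(A^{p-1}+A)\|\chi_kw\|_b\lesssim\delta^c\la k\ra^{2p}\Omega,
\]
because $R^s\le\delta^{-1/(p+1)}$. By \eqref{chain2} and \eqref{Best},
\[
\|\chi_kf(w)\|_{r,s,R}\lesssim\delta^c\la k\ra^{2p}\Omega,\qquad\|\chi_kf(B)\|_{r,s,R}\lesssim\beta^p\la k\ra^{2p}.
\]
Now \eqref{loc1} gives $\Omega\lesssim\beta^p+\delta^c\Omega$, so $\Omega\lesssim\beta^p$. Therefore
\begin{equation}\label{err}
\|\chi_k(f(U)-f(B))\|_{r,s,R}\lesssim\delta^c\beta^p\la k\ra^{2p}.
\end{equation}

(Step 4) Let $g$ be $B_0$ times a smooth radial cutoff equal to $1$ on $|x|\le10$, and put $F=f(U)-\beta^p|g|^p$. Let $\phi_2\in C_c^\infty(\{|x|<10\})$ equal $1$ on $|x|\le6$. By \eqref{point} and Step 2, the function $(1-\phi_2)F$ contributes $O(R^{-N})$ to $\K_RF(t_R,0)$. By \eqref{err} and \eqref{Best},
\[
\|\Pi_{R/4}(\phi_2F)\|_r\lesssim\beta^p(\delta^cR^{-s}+\delta)\lesssim\beta^p\delta^cR^{-s}.
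\]
If $\theta$ is small, \eqref{HO} and \eqref{expo} then give
\[
|\K_RF(t_R,0)|\lesssim\beta^p\delta^cR^{\frac{n-3}2-p+\theta}+R^{-N}=o\big(\beta^pR^{\frac{n-3}2-p}\big).
\]

The smooth function $g$ satisfies \eqref{greg}. It vanishes on the cone $\rho=1-t$, where $g_\rho=-2(1-t)$. By Lemma \ref{focus},
\[
|\K_Rf(U)(t_R,0)|\gtrsim\beta^pR^{\frac2{p-1}+\eta}.
\]
Since $P_RU^{\lin}$ is bounded, \eqref{upper} yields $\beta^pR^\eta\lesssim\log R$. But
\[
\beta^pR^\eta=\delta^{\frac{p(2p+1)}{p-1}-\frac{(1-2\sigma)\eta}{(p+1)^2}},
\]
and the exponent is negative by \eqref{large}. This contradiction completes the proof. \qed

\end{document}
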